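\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[2D Euler equations with Kraichnan noise: a short proof]{A short proof of existence and uniqueness by Kraichnan noise for 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coghi and Maurelli proved that the Euler equations on $\R^2$, driven by a Kraichnan transport noise of regularity $\alpha\in(0,1)$, have a weak solution for each initial vorticity in $\dot H^{-1}$, and that $L^p$ solutions are pathwise unique for suitable $p$ and $\alpha$. We give a short, self-contained proof of both theorems.

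The proof rests on an exact formula for the effect of the noise on the energy, obtained by averaging a rational function over a circle. The formula shows that the noise dissipates energy at every frequency. As a result, the covariance need not be expanded or regularized, and Galerkin approximations satisfy the energy inequality without error terms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the vorticity equation
\begin{equation}\label{eq:main}
\rd\omega+u\cdot\nabla\omega\,\rd t+\sum_k\sigma_k\cdot\nabla\omega\circ\rd W^k=0,\qquad u=K\ast\omega,
\end{equation}
on $[0,T]\times\R^2$. Here $K$ is the Biot--Savart kernel, the $W^k$ are independent Brownian motions, and the covariance $Q(x-y)=\sum_k\sigma_k(x)\sigma_k(y)^\top$ has Fourier transform
\begin{equation}\label{eq:Q}
\widehat Q(n)=q(n)\Big(I-\frac{nn^\top}{|n|^2}\Big),\qquad q(n)=\lan n\ran^{-2-2\alpha},\qquad 0<\alpha<1,
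\end{equation}
where $\lan n\ran=(1+|n|^2)^{1/2}$. Our aim is an elementary proof of the existence and uniqueness theorems of Coghi and Maurelli \cite{CM}.

\textbf{Background.} Without noise, solutions with bounded vorticity are unique by the theorem of Yudovich \cite{Yud}. Solutions with $L^p$ vorticity exist by the work of DiPerna and Majda \cite{DM}, but Vishik \cite{Vis} has shown that they need not be unique when a force is present. With the noise \eqref{eq:Q}, Coghi and Maurelli \cite[Theorems 2.11 and 2.12]{CM} have obtained weak existence for all data in $\dot H^{-1}$. They have also obtained existence and pathwise uniqueness for data in $L^1\cap L^p\cap\dot H^{-1}$ when
\begin{equation}\label{eq:CMrange}
3/2<p<\infty,\qquad \max\{0,2/p-1\}<\alpha<\min\{1-1/p,1/2\}.
\end{equation}

Jiao and Luo \cite{JL} have removed the conditions $p>3/2$ and $\alpha>2/p-1$. The work closest to ours is by Bagnara and Galeati \cite{BG}. By estimating the nonlinear term at the level of the velocity, they have proved well-posedness in $L^p\cap\dot H^{-1}$ for all $\alpha\le1-1/p$. Both papers take the central estimate on the noise from \cite[Lemma 4.3]{CM}. Other active scalars are treated by Bagnara, Galeati and Maurelli \cite{BGM} and by Galeati, Luongo and Pappalettera \cite{GLP}. For the torus, see Chaudhary, Koley and Prohl \cite{CKP} and Luo and Tang \cite{LT}.

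\textbf{The main results.} The first result is the existence theorem of \cite{CM}, with an explicit bound that does not depend on $T$.

\begin{theorem}[Informal version of Theorem \ref{thm:existence}]
Each $\omega_0\in\dot H^{-1}$ is the initial value of a weak solution of \eqref{eq:main} such that
\[
\E\|\omega_t\|_{\dot H^{-1}}^2+\frac{\pi^3}{\alpha}\int_0^t\E\|\omega_s\|_{H^{-\alpha}}^2\,\rd s\le\|\omega_0\|_{\dot H^{-1}}^2 .
\]
\end{theorem}

The second is the $L^p$ theorem of \cite{CM}, in a range that contains \eqref{eq:CMrange}.

\begin{theorem}[Informal version of Theorem \ref{thm:Lp}]
Let $1<p<\infty$. If $\omega_0\in L^1\cap L^p\cap\dot H^{-1}$, the solution can be chosen so that its $L^1$ and $L^p$ norms never exceed those of $\omega_0$. If $\alpha<1-1/p$, such solutions are pathwise unique.
\end{theorem}

The larger range is already known from \cite{BG}, which also covers the endpoint $\alpha=1-1/p$; we do not treat the endpoint. Our contribution is the proof.

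\textbf{The non-smooth Kraichnan model.} The noise \eqref{eq:Q} comes from Kraichnan's model of a turbulent passive scalar \cite{Kr68}. In that model the mean spectrum of the scalar obeys a closed equation; see Galeati and Luo \cite{GL} for a rigorous use of this fact. Correspondingly, the noise contributes a term $-\int D(m)|\widehat\omega(m)|^2\,\rd m$ to the drift of the energy $\|u\|_{L^2}^2$, with a deterministic multiplier $D$. The discovery of \cite{CM} can be stated as
\begin{equation}\label{eq:old}
D(m)\ge c\lan m\ran^{-2\alpha}-C|m|^{-2}.
\end{equation}
It is proved there by expanding $Q$ at the origin, comparing the leading term with a Riesz kernel, and estimating the Fourier transforms of several remainders. Galeati, Grotto and Maurelli \cite{GGM} have proved the analogue for the $\dot H^{-s}(\R^d)$ norms, $0<s<d/2$, by Mellin transforms. The integral that defines $D$ is written in \cite[Section 2.3]{BG}, where it is bounded by appeal to \cite{CM}.

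\textbf{Idea and strategy of the proof.} That integral can be computed. In polar coordinates, the angular part is the mean of $(1+z)/(1+\bar z)$ over a circle centered at $0$, and this mean equals $(1-|z|^2)_+$. The result is
\begin{equation}\label{eq:D}
D(m)=\frac12\int_{\R^2}q(h)\Big(1-\frac{|m|^2}{|h|^2}\Big)_+\rd h
=\frac{\pi}{2\alpha}\int_0^1\Big(\frac{s}{s+|m|^2}\Big)^{\alpha}\rd s .
\end{equation}
Thus $D(m)$ is positive and comparable to $\lan m\ran^{-2\alpha}$ at all frequencies. The angular integral is classical, but we have not found \eqref{eq:D} in the literature; see Remark \ref{rem:kraichnan} for a precursor.

We keep the plan of \cite{CM}: the gain of $1-\alpha$ derivatives gives compactness, and it absorbs the nonlinear term in the difference of two solutions. Besides replacing the proof of \eqref{eq:old}, the Fourier computation shortens the rest of the argument in three ways.
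\begin{enumerate}
\item We approximate by a Fourier cutoff, keeping the rough noise and the full Laplacian of the It\^o form. The cutoff can only reduce the quadratic variation, so it creates no error term. This replaces the regularized kernels and the stochastic flows of \cite[Section 3 and Appendix C]{CM}.
\item Since $D\ge0$, the energy is dominated by a nonnegative local martingale. Its supremum in time is then bounded in probability, which is all that compactness requires. This replaces \cite[Lemma 5.1]{CM}.
\item In the uniqueness proof, the mollified energy is controlled by a single Taylor expansion, in place of the remainder estimates of \cite{CM,JL}.
\end{enumerate}

The other ingredients are known. The compactness argument follows Hopf \cite{Hopf} and Flandoli and G\k{a}tarek \cite{FG}. The $L^p$ bounds come from vanishing viscosity, an approximation also used in \cite{BG,GLP}. Removing the mollifier by dominated convergence in frequency is an idea of \cite{JL}. The bound on the nonlinear term is Yudovich's energy argument, applied to \eqref{eq:main} in \cite{BG}. We prove all these steps in full.

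\textbf{Organization of the paper.} Section \ref{sec:setting} contains the precise statements, and Section \ref{sec:approx} the approximate equations. Formula \eqref{eq:D} is proved in Section \ref{sec:energy}. Existence and uniqueness follow in Sections \ref{sec:existence} and \ref{sec:uniqueness}. The appendix recalls a standard lemma on stochastic integrals.

\textbf{Notation.} We set $\widehat f(n)=\int f(x)e^{-2\pi ix\cdot n}\,\rd x$. The norms of $H^s$ and $\dot H^{s}$ are the $L^2$ norms of $\lan n\ran^s\widehat f$ and $|n|^s\widehat f$. We write $\|\cdot\|$ for the $L^2(\R^2)$ norm and $\lan f,g\ran$ for $\int f\cdot g$, extended by duality. Further, $x^\perp=(x_2,-x_1)$ and $\curl F=\partial_1F_2-\partial_2F_1$, so that $\curl F^\perp=-\dv F$. For vector fields, $(a\otimes b)_{ij}=a_ib_j$ and $(\nabla a)_{ij}=\partial_ja_i$.

The Leray projection is $\Pi$. The Fourier projection on $\{|n|\le N\}$ is $P_N$, and $P_\infty=I$. The operator $S_\eps$ has symbol $e^{-\eps^2|n|^2/2}$, so it is the convolution with a Gaussian probability density. The symbol $\lesssim$ means inequality up to a constant that does not depend on the approximation parameters.

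\section{Setting and main results}\label{sec:setting}

\subsection{Function spaces and standard tools}
Let $\HH$ be the space of divergence-free fields in $L^2(\R^2;\R^2)$. The map $u\mapsto\omega=\curl u$ is a bijection from $\HH$ to $\dot H^{-1}$, with inverse $\omega\mapsto K\ast\omega$, and $|\widehat\omega(n)|=2\pi|n||\widehat u(n)|$. In particular $\|\omega\|_{\dot H^{-1}}=2\pi\|u\|$ and $\|\omega\|=\|\nabla u\|$.

For $1<p<\infty$ and $p'=p/(p-1)$, we use the Sobolev and Calder\'on--Zygmund inequalities \cite{Stein} in the form
\begin{equation}\label{eq:classical}
\|u\|_{L^{2p'}}\le C_p\|u\|_{H^{1/p}},\qquad \|\nabla u\|_{L^p}\le C_p\|\curl u\|_{L^p},\qquad u\in\HH .
\end{equation}
From probability we use basic It\^o calculus in Hilbert spaces, Kolmogorov's tightness criterion and the theorems of Prokhorov and Skorokhod; see \cite{DPZ,Kal}.

\subsection{The noise}
Put $\kappa=\pi/(4\alpha)$. Polar coordinates give
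\begin{equation}\label{eq:tail}
\int_{|h|>r}q(h)\,\rd h=4\kappa(1+r^2)^{-\alpha},\qquad Q(0)=\int\widehat Q(h)\,\rd h=2\kappa I .
\end{equation}
Fix divergence-free fields $\sigma_k\in H^{1+\alpha}$ with $Q(x-y)=\sum_k\sigma_k(x)\sigma_k(y)^\top$. Any orthonormal basis of the divergence-free subspace of $H^{1+\alpha}$ will do, because $Q(x-y)$ is the reproducing kernel of that space. For complex Schwartz fields $F$, and by density for $F\in H^{-1}$, we have
\begin{equation}\label{eq:parseval}
\sum_k|\lan F,\sigma_k\ran|^2=\int\overline{\widehat F(h)}\cdot\widehat Q(h)\widehat F(h)\,\rd h .
\end{equation}
Multiplication by $\sigma_k$ is bounded on $H^1$, hence on $H^{-1}$. For $u\in L^2(\R^2;\R^2)$ and $\omega=\curl u$ we can therefore define
\[
B_ku=\Pi(\sigma_k^\perp\omega),\qquad\text{so that}\qquad \curl B_ku=-\dv(\sigma_k\omega).
\]

\begin{lemma}\label{lem:B}
For $u\in L^2(\R^2;\R^2)$ and $\omega=\curl u$,
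\begin{gather}
\sum_k|\widehat{B_ku}(n)|^2=\int\frac{n\cdot\widehat Q(n-m)n}{|n|^2}\,|\widehat\omega(m)|^2\,\rd m,\label{eq:spectrum}\\
\sum_k\|B_ku\|_{H^{-3}}^2\lesssim\|u\|^2.\label{eq:Bbound}
\end{gather}
\end{lemma}

\begin{proof}
We have $|n||\widehat{B_ku}(n)|=|n\cdot\widehat{\sigma_k\omega}(n)|=|\lan F,\sigma_k\ran|$ with $F=n\,\omega\, e^{-2\pi ix\cdot n}$. Since $\widehat F(h)=n\,\widehat\omega(n+h)$ and $\widehat Q$ is even, \eqref{eq:parseval} gives \eqref{eq:spectrum}. The kernel in \eqref{eq:spectrum} is at most $\lan n-m\ran^{-2}\le2\lan n\ran^2\lan m\ran^{-2}$. Multiplying by $\lan n\ran^{-6}$ and integrating in $n$, we bound the left side of \eqref{eq:Bbound} by $C\|\omega\|_{H^{-1}}^2\lesssim\|u\|^2$.
\end{proof}

\subsection{The existence result}
Equation \eqref{eq:main} is understood in It\^o form, as in \cite[Definition 2.9]{CM}.

\begin{definition}\label{def:solution}
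A weak solution of \eqref{eq:main} consists of a filtered probability space with the usual conditions, independent Brownian motions $W^k$ for its filtration, and a progressively measurable $\dot H^{-1}$-valued process $\omega$. We require that, almost surely, $\omega\in L^\infty_t(\dot H^{-1})\cap C_t(H^{-4})$ and
\[
\omega_t=\omega_0+\int_0^t\big[\kappa\Delta\omega_s-\curl\dv(u_s\otimes u_s)\big]\rd s-\sum_k\int_0^t\dv(\sigma_k\omega_s)\,\rd W^k_s
\]
in $H^{-4}$ for all $t\in[0,T]$, where $u=K\ast\omega$.
\end{definition}

We shall work with the velocity equation
\begin{equation}\label{eq:velocity}
\rd u=\big[\kappa\Delta u-\Pi\dv(u\otimes u)\big]\rd t+\sum_kB_ku\,\rd W^k\qquad\text{in }H^{-3}.
\end{equation}
If $u\in L^\infty_t(\HH)$ almost surely, all its integrals are continuous in $H^{-3}$, by \eqref{eq:Bbound} and the embedding $L^1\subset H^{-2}$. The curl is bounded from $H^{-3}$ to $H^{-4}$ and injective on divergence-free fields of $H^{-3}$. Hence \eqref{eq:velocity} is equivalent to the equation in Definition \ref{def:solution}. The paths of a solution are weakly continuous in $\HH$.

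\begin{theorem}\label{thm:existence}
Let $0<\alpha<1$ and $\omega_0\in\dot H^{-1}$. There is a weak solution of \eqref{eq:main} such that, for all $t\in[0,T]$,
\begin{equation}\label{eq:mainbound}
\E\|\omega_t\|_{\dot H^{-1}}^2+\frac{\pi^3}{\alpha}\int_0^t\E\|\omega_s\|_{H^{-\alpha}}^2\,\rd s\le\|\omega_0\|_{\dot H^{-1}}^2 .
\end{equation}
In particular $\omega\in L^\infty([0,T];L^2(\Omega;\dot H^{-1}))\cap L^2([0,T]\times\Omega;H^{-\alpha})$.
\end{theorem}

\subsection{The uniqueness result}

\begin{theorem}\label{thm:Lp}
Let $0<\alpha<1$, $1<p<\infty$ and $\omega_0\in L^1\cap L^p\cap\dot H^{-1}$.
\begin{enumerate}
\item There is a weak solution that satisfies \eqref{eq:mainbound} and, almost surely,
\begin{equation}\label{eq:Lr}
\sup_{t\in[0,T]}\|\omega_t\|_{L^r}\le\|\omega_0\|_{L^r}\qquad\text{for }r\in\{1,p\}.
\end{equation}
\item Let $\alpha<1-1/p$. Let $\omega^1,\omega^2$ be weak solutions starting from $\omega_0$, with the same filtered probability space and Brownian motions. If both belong to
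\begin{equation}\label{eq:class}
L^\infty([0,T]\times\Omega;L^p)\cap L^2([0,T]\times\Omega;\dot H^{-1}\cap H^{-\alpha}),
\end{equation}
then almost surely $\omega^1_t=\omega^2_t$ for all $t$.
\end{enumerate}
\end{theorem}

The class \eqref{eq:class} contains the uniqueness class of \cite{CM}. So the two theorems include \cite[Theorems 2.11 and 2.12]{CM}.

\section{Regular approximations}\label{sec:approx}

For $N\in\N\cup\{\infty\}$ and $\nu\in[0,1]$, consider
\begin{equation}\label{eq:approx}
\rd u=\big[(\kappa+\nu)\Delta u-P_N\Pi\dv(u\otimes u)\big]\rd t+\sum_kP_NB_ku\,\rd W^k,
\end{equation}
with a deterministic initial value $u_0\in P_N\HH$. We write $\omega=\curl u$. For $N=\infty$, solutions are understood as for \eqref{eq:velocity}. The viscosity $\nu$ and the two lemmas of this section serve only to prove \eqref{eq:Lr}.

For $N<\infty$, we regard \eqref{eq:approx} as a stochastic differential equation in the Hilbert space $P_N\HH$, on which all $H^s$ norms are equivalent. The diffusion coefficient is linear and bounded in the Hilbert--Schmidt norm, by \eqref{eq:Bbound}. The drift is a bounded linear map plus a continuous quadratic map, and the latter is orthogonal to $u$. The coefficients are thus Lipschitz on bounded sets and satisfy the usual one-sided linear growth condition. Hence there is a unique global solution.

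\begin{lemma}\label{lem:enstrophy}
If $N<\infty$, then almost surely, for all $t$,
\[
\|\omega_t\|^2+2\nu\int_0^t\|\nabla\omega_s\|^2\,\rd s\le\|\omega_0\|^2 .
\]
\end{lemma}

\begin{proof}
The vorticity satisfies $\omega=P_N\omega$ and
\[
\rd\omega=\big[(\kappa+\nu)\Delta\omega-P_N(u\cdot\nabla\omega)\big]\rd t-\sum_kP_N(\sigma_k\cdot\nabla\omega)\,\rd W^k .
\]
Apply It\^o's formula to $\|\omega\|^2$. The terms $\lan\omega,u\cdot\nabla\omega\ran$ and $\lan\omega,\sigma_k\cdot\nabla\omega\ran$ vanish, and $\sum_k\|P_N(\sigma_k\cdot\nabla\omega)\|^2\le2\kappa\|\nabla\omega\|^2$ by \eqref{eq:tail}.
\end{proof}

\begin{lemma}\label{lem:Lr}
Let $u$ solve \eqref{eq:approx} with $N=\infty$, and suppose that $\sup_t\|\omega_t\|^2+\int_0^T\|\nabla\omega_t\|^2\,\rd t<\infty$ almost surely. Then, for each $r\in[1,\infty)$, we have $\sup_t\|\omega_t\|_{L^r}\le\|\omega_0\|_{L^r}$ almost surely.
\end{lemma}

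\begin{proof}
We have $\rd\omega=\dv G\,\rd t+\sum_kg_k\,\rd W^k$, where
\[
G=(\kappa+\nu)\nabla\omega-u\omega,\qquad g_k=-\sigma_k\cdot\nabla\omega,\qquad \sum_kg_k^2=2\kappa|\nabla\omega|^2 .
\]
Since $H^1\subset L^4$, the field $G$ is almost surely in $L^2([0,T]\times\R^2)$. Let $\beta:\R\to\R$ satisfy $\beta(0)=\beta'(0)=0$ and $0\le\beta''\in C_c^\infty$. Then
\[
\rd\int\beta(\omega)\,\rd x=\int\beta''(\omega)\Big(\frac12\sum_kg_k^2-G\cdot\nabla\omega\Big)\rd x\,\rd t+\sum_k\lan\beta'(\omega),g_k\ran\,\rd W^k .
\]
Indeed, for $S_\eps\omega$, $S_\eps G$, $S_\eps g_k$ this is It\^o's formula in $H^2$. Each term converges as $\eps\to0$, because $S_\eps\to I$ strongly on $L^2$, $\beta'$ is Lipschitz, and $\beta''$ is bounded and continuous.

Put $\gamma(s)=s\beta'(s)-\beta(s)$. Both $\beta(\omega)$ and $\gamma(\omega)$ are in $H^1$ for almost every $t$. Since $\sigma_k,u\in\HH$,
\[
\lan\beta'(\omega),g_k\ran=-\lan\sigma_k,\nabla\beta(\omega)\ran=0,\qquad \int\beta''(\omega)\,\omega\,u\cdot\nabla\omega\,\rd x=\lan u,\nabla\gamma(\omega)\ran=0 .
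\]
The remaining drift is $-\nu\int\beta''(\omega)|\nabla\omega|^2\le0$. Hence $\int\beta(\omega_t)\le\int\beta(\omega_0)$ for all $t$.

Finally, $|s|^r$ is a pointwise limit of such functions $\beta_j\le|s|^r$. For $r>1$, let $\beta_j''$ increase to $r(r-1)|s|^{r-2}$ on $s\ne0$. For $r=1$, let $\beta_j''/2$ be an even approximate identity. Fatou's lemma concludes the proof.
\end{proof}

\section{A priori estimates on the energy}\label{sec:energy}

The whole effect of the noise comes from the following computation. Let $\theta(m,h)$ be the angle between $h$ and $m+h$.

\begin{lemma}\label{lem:circle}
Let $m\in\R^2$ and $\rho>0$, with $\rho\ne|m|$. The mean of $\cos2\theta(m,h)$ over the circle $|h|=\rho$ is $(1-|m|^2/\rho^2)_+$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and put $z=m/h$. Then $z$ runs uniformly over the circle $|z|=|m|/\rho$, and $\theta=\pm\arg(1+z)$. So $\cos2\theta$ is the real part of
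\[
\frac{1+z}{1+\bar z}=
\begin{cases}
(1+z)(1-\bar z+\bar z^2-\cdots),&|z|<1,\\
(1+z)(\bar z^{-1}-\bar z^{-2}+\cdots),&|z|>1.
\end{cases}
\]
The mean of $z^a\bar z^b$ vanishes unless $a=b$. This leaves $1-|z|^2$ in the first case and $0$ in the second.
\end{proof}

Define, for $m\in\R^2$ and for $u\in\HH$ with vorticity $\omega$,
\begin{equation}\label{eq:defD}
D(m)=2\kappa-\int\frac{(m+h)\cdot\widehat Q(h)(m+h)}{|m+h|^2}\,\rd h,\qquad
\cD(u)=\int D(m)|\widehat\omega(m)|^2\,\rd m .
\end{equation}
Integrating \eqref{eq:spectrum} in $n$ and using $\|\nabla u\|=\|\omega\|$, we get
\begin{equation}\label{eq:identity}
2\kappa\|\nabla u\|^2-\sum_k\|B_ku\|^2=\cD(u),\qquad u\in\HH\cap H^1 .
\end{equation}

\begin{proposition}\label{prop:D}
The multiplier $D$ is given by \eqref{eq:D}. In particular,
\begin{equation}\label{eq:Dbounds}
\kappa\lan m\ran^{-2\alpha}\le D(m)\le2\kappa\lan m\ran^{-2\alpha}.
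\end{equation}
\end{proposition}

\begin{proof}
The first integrand in \eqref{eq:defD} is $q(h)\sin^2\theta(m,h)$, and $2\kappa=\frac12\int q$. Hence $D(m)=\frac12\int q(h)\cos2\theta(m,h)\,\rd h$. As $q$ is radial, Lemma \ref{lem:circle} gives the first equality in \eqref{eq:D}. For the second, write
\[
\Big(1-\frac{|m|^2}{|h|^2}\Big)_+=\int_0^1 1_{\{|h|>|m|/\sqrt s\}}\,\rd s
\]
and use \eqref{eq:tail}. Finally, $s\lan m\ran^{-2}\le s/(s+|m|^2)\le\lan m\ran^{-2}$ for $0<s\le1$, and $\int_0^1s^\alpha\,\rd s\ge1/2$.
\end{proof}

Since $\|u\|_{H^{1-\alpha}}^2=\|u\|_{H^{-\alpha}}^2+(2\pi)^{-2}\|\omega\|_{H^{-\alpha}}^2$ for $u\in\HH$, it follows that
\begin{equation}\label{eq:gain}
\|u\|_{H^{1-\alpha}}^2\lesssim\|u\|^2+\cD(u).
\end{equation}

\begin{remark}\label{rem:kraichnan}
By Lemma \ref{lem:circle}, the modes of the noise with $|h|<|m|$ contribute nothing to $D(m)$. For $|h|\ll|m|$ this matches an observation of Kraichnan \cite{Kr76}, discussed by Eyink \cite{Ey}: an isotropically oriented large-scale strain exchanges no energy, on average, with small-scale vorticity that is uncorrelated with it.
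\end{remark}

\begin{proposition}\label{prop:apriori}
For $N<\infty$, the solution of \eqref{eq:approx} satisfies, for all $t\in[0,T]$ and $R>0$,
\begin{equation}\label{eq:apriori}
\E\|u_t\|^2+\E\int_0^t\cD(u_s)\,\rd s\le\|u_0\|^2,\qquad
\PP\Big(\sup_{s\le T}\|u_s\|>R\Big)\le\frac{\|u_0\|^2}{R^2}.
\end{equation}
\end{proposition}

\begin{proof}
Apply It\^o's formula to $\|u\|^2$. The nonlinear term vanishes and $\|P_NB_ku\|\le\|B_ku\|$, so \eqref{eq:identity} gives
\[
\|u_t\|^2+\int_0^t\cD(u_s)\,\rd s\le\|u_0\|^2+2\sum_k\int_0^t\lan u_s,B_ku_s\ran\,\rd W^k_s .
\]
Since $\cD\ge0$, the right side is a nonnegative local martingale, hence a supermartingale. Take expectations for the first bound, and use the maximal inequality for the second.
\end{proof}

\section{Weak existence}\label{sec:existence}

All the limits that we need are covered by one statement.

\begin{proposition}\label{prop:compact}
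Let $u^j$ solve \eqref{eq:approx} with parameters $(N_j,\nu_j)$ and Brownian motions $W^{(j)}=(W^{(j),k})_k$, and let each $u^j$ satisfy \eqref{eq:apriori}. Assume that $N_j\to\infty$, where $N_j=\infty$ is allowed, that $\nu_j\to\nu$, and that $u^j_0\to u_0$ in $\HH$.

Then there is a solution $u$ of \eqref{eq:approx} with parameters $(\infty,\nu)$ and initial value $u_0$ that satisfies \eqref{eq:apriori}. Moreover, along a subsequence, there are copies of the $u^j$ such that almost surely $u^j_t\rightharpoonup u_t$ weakly in $\HH$ for every $t$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \textit{Tightness.} The fields $\nabla^\perp\psi$ with $\psi\in C_c^\infty$ are dense in $\HH$, since a field orthogonal to them has zero curl. Choose an orthonormal basis $(e_i)$ of $\HH$ among them, and put
\[
X^j_i(t)=\lan u^j_t,e_i\ran,\qquad Z^j=\sup_{t\le T}\|u^j_t\|^2+\int_0^T\|u^j_t\|_{H^{1-\alpha}}^2\,\rd t .
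\]
The variables $Z^j$ are tight, by \eqref{eq:gain} and \eqref{eq:apriori}.

Fix $i$. The drift of the real It\^o process $X^j_i$ and the $\ell^2$ norm of its diffusion coefficient are at most $C\|e_i\|_{H^3}(1+\|u^j_t\|^2)$. Multiply both by $1_{\{\|u^j_t\|\le R\}}$. The increments of the resulting processes have fourth moments at most $C_{i,R}|t-s|^2$, so these processes are tight in $C([0,T])$ by Kolmogorov's criterion. By \eqref{eq:apriori}, they agree with $X^j_i$ outside an event of probability at most $C/R^2$. Hence $(X^j_i)_j$ is tight.

Tightness in a countable product can be checked coordinate by coordinate. So $(X^j,W^{(j)},Z^j)$ is tight in the Polish space $C([0,T])^\N\times C([0,T])^\N\times\R$.

\textbf{Step 2:} \textit{Almost sure convergence.} By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence of copies that converges almost surely, say to $(X,W,Z)$. We keep the same notation for the copies. The formula for $Z^j$ remains true with $u^j=\sum_iX^j_ie_i$, because it expresses $Z^j$ as a Borel function of $X^j$.

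Almost surely $Z^*=\sup_jZ^j<\infty$. Therefore $u_t=\sum_iX_i(t)e_i$ is bounded and weakly continuous in $\HH$, and $u^j_t\rightharpoonup u_t$ for every $t$. The functionals $\|\cdot\|$, $\|\cdot\|_{H^{1-\alpha}}$ and $\cD$ are weakly lower semicontinuous on $\HH$. By Fatou's lemma, $u$ satisfies \eqref{eq:apriori} and $\int_0^T\|u_t\|_{H^{1-\alpha}}^2\,\rd t\le Z^*$.

For $L<\infty$, the operator $P_L$ is the convolution with an $L^2$ function. So $P_L(u^j-u)\to0$ pointwise and boundedly on $[0,T]\times\R^2$. On the other hand,
\[
\int_0^T\|(I-P_L)(u^j_t-u_t)\|^2\,\rd t\le4L^{-2(1-\alpha)}Z^* .
\]
Letting $j\to\infty$ and then $L\to\infty$, we obtain
\begin{equation}\label{eq:strong}
u^j\to u\quad\text{in }L^2([0,T];L^2_{\rm loc}),\quad\text{almost surely.}
\end{equation}

\textbf{Step 3:} \textit{The limit equation.} We use the usual augmentations of the filtrations generated by $(X^j,W^{(j)})$ and by $(X,W)$. The processes $u^j$ and $u$ are progressively measurable for them. The increments of $W^{(j)}$ after time $s$ are independent of $(X^j,W^{(j)})|_{[0,s]}$. This is a property of the law, and it is preserved by convergence in law. Hence $W^{(j)}$ and $W$ are Brownian motions for these filtrations.

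Let $\phi=\nabla^\perp\psi$ with $\psi\in C_c^\infty$, and put $\phi_j=P_{N_j}\phi$. The copies still satisfy
\begin{equation}\label{eq:tested}
\begin{aligned}
\lan u^j_t,\phi\ran=\lan u^j_0,\phi\ran&+\int_0^t\big[(\kappa+\nu_j)\lan u^j_s,\Delta\phi\ran+\lan u^j_s\otimes u^j_s,\nabla\phi_j\ran\big]\rd s\\
&+\sum_k\int_0^t\lan B_ku^j_s,\phi_j\ran\,\rd W^{(j),k}_s,
\end{aligned}
\end{equation}
because a stochastic integral is a limit in probability of fixed functions of the integrand and the integrator (see the proof of Lemma \ref{lem:integrals}).

We have $\phi_j\to\phi$ in $H^3$, hence $\nabla\phi_j\to\nabla\phi$ uniformly. With \eqref{eq:strong} and $Z^*<\infty$, this gives the almost sure convergence of all terms in the first line of \eqref{eq:tested}. For the last term, take $\zeta\in C_c^\infty$ equal to $1$ near the support of $\phi$. For $v\in L^2$ we have $\lan B_kv,\phi\ran=\lan\curl v,\sigma_k^\perp\cdot\phi\ran=\lan B_k(\zeta v),\phi\ran$. So \eqref{eq:Bbound} and \eqref{eq:strong} give, almost surely,
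\begin{multline*}
\int_0^T\sum_k|\lan B_ku^j_s,\phi_j\ran-\lan B_ku_s,\phi\ran|^2\,\rd s\\
\lesssim TZ^*\|\phi_j-\phi\|_{H^3}^2+\|\phi\|_{H^3}^2\int_0^T\|\zeta(u^j_s-u_s)\|^2\,\rd s\to0 .
\end{multline*}
By Lemma \ref{lem:integrals}, the stochastic integrals converge as well. Thus $u$ satisfies \eqref{eq:approx} with parameters $(\infty,\nu)$, tested against $\phi$.

Finally, let $\psi$ range over a countable subset of $C_c^\infty$ that is dense in $H^4$. The corresponding fields $\phi$ separate the divergence-free elements of $H^{-3}$, so the equation holds in $H^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $u^j$ solve \eqref{eq:approx} with $N=j$, $\nu=0$ and initial value $P_j(K\ast\omega_0)$. Propositions \ref{prop:apriori} and \ref{prop:compact} give a solution of \eqref{eq:velocity} that starts from $K\ast\omega_0$ and satisfies \eqref{eq:apriori}. Multiply the first bound in \eqref{eq:apriori} by $4\pi^2$ and use \eqref{eq:Dbounds}. Since $4\pi^2\kappa=\pi^3/\alpha$, this is \eqref{eq:mainbound}.
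\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}(1)]
Fix $\nu\in(0,1]$ and solve \eqref{eq:approx} with $N<\infty$ and initial value $P_NS_\nu(K\ast\omega_0)$. Proposition \ref{prop:compact}, with $N\to\infty$, gives a solution $u^\nu$ with parameters $(\infty,\nu)$ that satisfies \eqref{eq:apriori}. Its initial vorticity is $S_\nu\omega_0\in L^2$. By Lemma \ref{lem:enstrophy} and lower semicontinuity, $u^\nu$ satisfies the hypothesis of Lemma \ref{lem:Lr}. As $S_\nu$ is a contraction on $L^r$, we get almost surely
\begin{equation}\label{eq:dual}
|\lan\omega^\nu_t,\psi\ran|\le\|\omega_0\|_{L^r}\|\psi\|_{L^{r'}}\qquad\text{for all }t\in[0,T],\ \psi\in C_c^\infty,\ r\in\{1,p\}.
\end{equation}
Apply Proposition \ref{prop:compact} again, with $N_j=\infty$ and $\nu_j=1/j$. The limit is a solution of \eqref{eq:velocity} whose vorticity $\omega$ starts from $\omega_0$ and satisfies \eqref{eq:mainbound} and \eqref{eq:dual}. The case $r=p$ of \eqref{eq:dual} shows that $\omega_t\in L^p$, with the required bound. In particular $\omega_t$ is a function, and the case $r=1$ then gives the $L^1$ bound.
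\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

When $p<2$, the difference of two velocities need not lie in $H^1$. We therefore need a mollified form of \eqref{eq:identity}. For $v\in\HH$ and $\eps>0$, put
\[
\cD_\eps(v)=2\kappa\|\nabla S_\eps v\|^2-\sum_k\|S_\eps B_kv\|^2 .
\]
The sum is finite by \eqref{eq:Bbound}.

\begin{lemma}\label{lem:mollified}
If $\cD(v)<\infty$, then $|\cD_\eps(v)|\lesssim\cD(v)$ uniformly in $\eps$, and $\cD_\eps(v)\to\cD(v)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
For $\eps\ge0$ let $w_\eps(n)=|n|^{-2}e^{-\eps^2|n|^2}$. Since $\widehat Q(h)h=0$, we have
\[
a(m,h):=m\cdot\widehat Q(h)m=(m\pm h)\cdot\widehat Q(h)(m\pm h).
\]
This function is even in $h$, and $\int a(m,h)\,\rd h=2\kappa|m|^2$. By \eqref{eq:spectrum}, $\cD_\eps(v)=\int D_\eps(m)|\widehat{\curl v}(m)|^2\,\rd m$, where
\[
D_\eps(m)=\frac12\int a(m,h)\big[2w_\eps(m)-w_\eps(m+h)-w_\eps(m-h)\big]\rd h,\qquad m\ne0 .
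\]
For $\eps=0$ this expression is $D(m)$, by \eqref{eq:defD}.

Each of the products $a\,w_\eps(m)$ and $a\,w_\eps(m\pm h)$ lies between $0$ and $q(h)$. By scaling, $|\nabla^2w_\eps(n)|\lesssim|n|^{-4}$ uniformly in $\eps$. So for $|h|\le|m|/2$, Taylor's formula bounds the bracket by $C|h|^2|m|^{-4}$. In all cases the integrand is at most $Cq(h)\min\{1,|h|^2/|m|^2\}$ in absolute value. Since $q$ is integrable and $q(h)\le|h|^{-2-2\alpha}$ with $0<\alpha<1$,
\[
\int q(h)\min\Big\{1,\frac{|h|^2}{|m|^2}\Big\}\rd h\lesssim\min\{1,|m|^{-2\alpha}\}\lesssim D(m).
\]
This proves the bound. The limit follows by dominated convergence, first in $h$ and then in $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}(2)]
Put $u^i=K\ast\omega^i$, $v=u^1-u^2$ and
\[
F=u^1\otimes u^1-u^2\otimes u^2=v\otimes u^1+u^2\otimes v .
\]
By \eqref{eq:class}, \eqref{eq:Dbounds} and \eqref{eq:gain}, the quantities $\cD(v)$ and $\|u^i\|_{H^{1-\alpha}}^2$ are integrable on $[0,T]\times\Omega$. Since $1/p<1-\alpha$, \eqref{eq:classical} shows that $\|u^i\|_{L^{2p'}}^2$ is integrable too, and hence so is $\|F\|_{L^{p'}}$. By \eqref{eq:classical} and \eqref{eq:class}, there is a constant $\Lambda$ with $\|\nabla u^i\|_{L^p}\le\Lambda$ almost everywhere on $[0,T]\times\Omega$.

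By \eqref{eq:velocity}, $S_\eps v$ is an It\^o process in $\HH$ starting from $0$, and
\[
\rd\|S_\eps v\|^2=\big[-\cD_\eps(v)+2\lan F,S_\eps^2\nabla v\ran\big]\rd t+\rd M^\eps
\]
with a local martingale $M^\eps$. By Lemma \ref{lem:mollified}, the drift is dominated, uniformly in $\eps$, by the integrable function $C\cD(v)+4\Lambda\|F\|_{L^{p'}}$. Localize $M^\eps$, take expectations, remove the localization, and let $\eps\to0$. Fatou's lemma on the left and dominated convergence on the right give
\begin{equation}\label{eq:difference}
\E\|v_t\|^2\le\E\int_0^t\big[-\cD(v_s)+2\lan F_s,\nabla v_s\ran\big]\rd s .
\end{equation}

If $a,b,c\in\HH\cap L^{2p'}$ have gradients in $L^p$, then
\[
\lan a\otimes b,\nabla c\ran+\lan c\otimes b,\nabla a\ran=\int b\cdot\nabla(a\cdot c)\,\rd x=0,
\]
as one sees by mollifying the three fields. Hence $\lan v\otimes u^1,\nabla v\ran=0$ and $\lan F,\nabla v\ran=-\lan v\otimes v,\nabla u^2\ran$. By H\"older's inequality and \eqref{eq:classical},
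\[
2|\lan F,\nabla v\ran|\le2\Lambda\|v\|_{L^{2p'}}^2\le2C_p^2\Lambda\|v\|_{H^{1/p}}^2\le\cD(v)+C\|v\|^2 .
\]
The last step uses \eqref{eq:gain} and the inequality $\lan n\ran^{2/p}\le\eta\lan n\ran^{2(1-\alpha)}+C_\eta$ with $\eta$ small.

Now \eqref{eq:difference} becomes $\E\|v_t\|^2\le C\int_0^t\E\|v_s\|^2\,\rd s<\infty$. By Gr\"onwall's lemma, $v_t=0$ almost surely for each $t$. Since the paths are continuous in $H^{-3}$, almost surely $v_t=0$ for all $t$.
\end{proof}

\appendix

\section{A technical lemma}

The following fact is standard; compare \cite[Lemma 2.1]{DGT}. We write $\int g\,\rd W=\sum_k\int g_k\,\rd W^k$.

\begin{lemma}\label{lem:integrals}
On one probability space, let $W^{(j)}$ and $W$ be sequences of independent Brownian motions, each sequence with its own filtration. Let $g^j$ and $g$ be $\ell^2$-valued and progressively measurable for the respective filtrations. Suppose that, almost surely, $W^{(j),k}\to W^k$ uniformly for each $k$ and $g^j\to g$ in $L^2([0,T];\ell^2)$. Then $\int_0^\cdot g^j\,\rd W^{(j)}\to\int_0^\cdot g\,\rd W$ uniformly on $[0,T]$, in probability.
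\end{lemma}

\begin{proof}
Divide $[0,T]$ into $L$ equal intervals. Define $A_Lf$ on each interval as the mean of $f$ over the preceding one, and as $0$ on the first, with the components $k>L$ set to $0$. The operators $A_L$ are contractions of $L^2([0,T];\ell^2)$ and converge strongly to the identity. So, almost surely, they converge uniformly on the compact set $\{g,g^1,g^2,\dots\}$.

For progressively measurable $f$ and $\eta,\delta>0$, stopping and Doob's inequality give
\[
\PP\Big(\sup_{t\le T}\Big|\int_0^tf\,\rd W\Big|>\eta\Big)\le\frac{\delta}{\eta^2}+\PP\Big(\int_0^T|f_t|_{\ell^2}^2\,\rd t>\delta\Big).
\]
Thus replacing $g^j,g$ by $A_Lg^j,A_Lg$ changes the integrals by an error that tends to $0$ in probability as $L\to\infty$, uniformly in $j$. For fixed $L$, the integral of $A_Lg^j$ is a finite sum of time averages multiplied by Brownian increments. It converges almost surely, uniformly in time, to the integral of $A_Lg$.
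\end{proof}

\end{document}
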